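\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\elw}{\operatorname{elw}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\heading}[1]{\bigskip\begin{center}\textbf{#1}\end{center}}

\begin{document}

\title{The cobordism ideals and the Esnault--Levine--Wittenberg indices of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Euler characteristics of coherent sheaves of dimension at most $r$ on a proper variety $X$ generate an ideal $\elw_r(X)$ of $\ZZ$. Esnault asked which sequences $\elw_0(X),\dots,\elw_{\dim X}(X)$ are possible, and Koll\'ar proposed an answer.

We determine these sequences in characteristic zero, by classifying the ideals of the Lazard ring that arise as the cobordism ideal of a variety. The proposed answer is right in dimensions $1$ and $2$ and wrong in all higher dimensions. From dimension $5$ on, no system of divisibility relations between pairs of indices describes the sequences that occur.

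\begin{description}
\item[2020 Mathematics Subject Classification:] 14C25 (14C40, 55N22, 55S10).
\item[Key words and phrases:] Index of a variety, algebraic cobordism, Todd genus, Landweber--Novikov operations, Steenrod operations.
\end{description}
\end{abstract}

\heading{1. Introduction}

Let $X$ be a nonempty proper scheme over a field. For $r\geq 0$, its \textsl{Esnault--Levine--Wittenberg index} $\elw_r(X)$ is the greatest common divisor of the numbers $\chi(X,\mathcal F)$, where $\mathcal F$ runs over the coherent sheaves whose support has dimension at most $r$ [ELW, K]. The number $\elw_0(X)$ is the classical index, the greatest common divisor of the degrees of the closed points.

These integers are birational invariants of smooth proper varieties. They obstruct the existence of rational points and of rational maps, and they govern degree formulas of Rost's type [K, Me, Z]. The following question of Esnault is recorded in [K, Section 4].

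\begin{quote}
\textbf{Problem A.} \textsl{Which sequences $(e_0,\dots,e_n)$ of positive integers are of the form $e_r=\elw_r(X)$, with $\dim X=n$?}
\end{quote}

Let $\mu_r=\prod_p p^{\lfloor r/(p-1)\rfloor}$ be the denominator of the $r$-th Todd polynomial. Koll\'ar [K, Lemma 30] showed that in characteristic zero such a sequence satisfies
\begin{equation}
e_r\mid e_{r-1}\quad\text{and}\quad e_0\mid \mu_re_r,\qquad 1\leq r\leq n. \tag{1.1}
\end{equation}
He tentatively proposed that (1.1) is the complete answer [K, Problem 29]. As an extreme case, he asked for $n$-folds with the sequence $(\mu_n,\dots,\mu_n,1)$ [K, Problem 32]. The sequences of some Severi--Brauer varieties, products of curves and real surfaces are computed in [K]. Further examples are hard to find, since one has to control the subvarieties of every codimension.

\bigskip

Problem A is part of a finer question. Let $\LL=\oplus_{r\geq0}\LL_r$ be the Lazard ring, that is, the complex cobordism ring graded by complex dimension. A smooth projective variety $Y$ over a field of characteristic zero has a class $[Y]\in\LL$, determined by its Chern numbers. The classes of those $Y$ that admit a morphism to $X$ span an ideal $I(X)\subseteq\LL$, the \textsl{cobordism ideal} of $X$.

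\begin{quote}
\textbf{Problem B.} \textsl{Which ideals of $\LL$ are of the form $I(X)$?}
\end{quote}

This ideal underlies the general degree formula and the theory of norm varieties [LM, Ro]. It is known for special varieties, for instance Pfister quadrics [VY]. The two problems are linked by the Todd genus $\Td:\LL\to\ZZ$, $[Y]\mapsto\chi(Y,\OO_Y)$.

\medskip

\textbf{Lemma 1.} \textsl{In characteristic zero, $\Td(I(X)\cap\LL_r)=\elw_r(X)\ZZ$ for all $r\geq0$.}

\medskip

Indeed, $\chi(Y,\OO_Y)$ is divisible by $\elw_r(X)$ whenever an $r$-fold $Y$ maps to $X$ [K, Lemma 5]. Conversely, the ideal $\elw_r(X)\ZZ$ is generated by the Todd genera of resolutions of the subvarieties of dimension $\leq r$ [K, Proposition 4]. A product with a projective space brings each of these to dimension $r$.

\bigskip

In this paper both problems are solved in characteristic zero. The geometric tool comes from Vishik's proof that isotropic and numerical equivalence of cycles agree [V]. There a cycle is turned into a complete intersection by deformation to the normal cone, and is then replaced by a generic representative. Lemmas 3--5 below are versions of these steps. We use them to build one variety, of prescribed dimension, whose whole cobordism ideal is prescribed.

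The two solutions are stated in Section 2. Section 3 collects what is needed from algebraic cobordism, and Section 4 contains the proofs. In Section 5 the criterion is made explicit in several cases, including all $n\leq5$. There we also answer Problems 29 and 32 of [K]; the negative answers for $n\geq3$ hold over fields of any characteristic.

\heading{2. The results}

For a partition $\omega$, let $s_\omega:\LL_r\to\LL_{r-|\omega|}$ be the Landweber--Novikov operation; its definition is recalled in (3.1). The operation $s_\emptyset$ is the identity.

\medskip

\textbf{Definition 1.} An ideal $J\subseteq\LL$ is \textsl{invariant} if it is homogeneous and $s_\omega(J)\subseteq J$ for every $\omega$.

\medskip

\textbf{Definition 2.} Let $m_\omega$ be the monomial symmetric function. For $|\omega|\leq r$, let $T_{r,\omega}\in\QQ[x_1,\dots,x_r]$ be the homogeneous part of degree $r$ of
\[
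m_\omega(1-e^{-x_1},\dots,1-e^{-x_r})\prod_{i=1}^r\frac{x_i}{1-e^{-x_i}}.
\]
In particular, $T_{r,\emptyset}$ is the Todd polynomial, and $T_{r,\omega}=m_\omega$ when $|\omega|=r$.

\medskip

\textbf{Definition 3.} A \textsl{chain} is a sequence $e=(e_0,\dots,e_n)$ of positive integers with $e_r\mid e_{r-1}$ for $1\leq r\leq n$. For a chain $e$ and $1\leq r\leq n$ put
\[
\Lambda_r(e)=\sum_{|\omega|\leq r}\ZZ\cdot\frac{T_{r,\omega}}{e_{r-|\omega|}}.
\]
This is a lattice of full rank in the space of rational symmetric forms of degree $r$. A vector of a lattice is \textsl{primitive} if it is not divisible there by any prime.

\medskip

\textbf{Remark 1.} In terms of the elementary symmetric functions $c_i$,
\[
T_{1,\emptyset}=\tfrac12c_1,\qquad T_{1,(1)}=c_1,
\]
\[
T_{2,\emptyset}=\tfrac1{12}(c_1^2+c_2),\qquad T_{2,(1)}=T_{2,(1,1)}=c_2,\qquad T_{2,(2)}=c_1^2-2c_2 .
\]
So $T_{1,\emptyset}/e_1$ is primitive in $\Lambda_1(e)$ exactly when $e_0\mid 2e_1$, and $T_{2,\emptyset}/e_2$ is primitive in $\Lambda_2(e)$ exactly when $e_0\mid 12e_2$.

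\bigskip

Fix a field $k$ of characteristic zero and an integer $n\geq1$. The answer to Problem B is

\medskip

\textbf{Theorem 1.} \textsl{Let $X$ be a smooth, projective, geometrically connected variety of dimension $n$ over a field of characteristic zero. Then $J=I(X)$ has the following properties:}

\begin{quote}
(1) \textsl{$J$ is invariant;}

(2) \textsl{$J$ contains a nonzero integer;}

(3) \textsl{$J$ is generated by elements of degree $<n$ together with one element of degree $n$.}
\end{quote}

\noindent\textsl{Conversely, every ideal with these properties is $I(X)$ for such a variety $X$ over a finitely generated, purely transcendental extension of $k$.}

\medskip

In particular, the cobordism ideals of smooth projective varieties are precisely the finitely generated invariant ideals that contain a nonzero integer. The answer to Problem A is

\medskip

\textbf{Theorem 2.} \textsl{For a sequence $e=(e_0,\dots,e_n)$ of positive integers, the following are equivalent.}

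\begin{quote}
(a) \textsl{There is a proper scheme $X$ of dimension $n$, over some field of characteristic zero, with $\elw_r(X)=e_r$ for $0\leq r\leq n$.}

(b) \textsl{There is such an $X$ that is smooth, projective and geometrically connected over a finitely generated, purely transcendental extension of $k$.}

(c) \textsl{The sequence $e$ is a chain, and $T_{r,\emptyset}/e_r$ is primitive in $\Lambda_r(e)$ for $1\leq r\leq n$.}
\end{quote}

A sequence with these properties will be called \textsl{realizable}. Condition (c) is a finite computation. For each $r$ one proceeds as follows.

\begin{quote}
(1) Expand the polynomials $T_{r,\omega}/e_{r-|\omega|}$ in the monomial basis.

(2) Obtain a basis of $\Lambda_r(e)$ by integral row reduction.

(3) Test whether the coordinates of $T_{r,\emptyset}/e_r$ in this basis have greatest common divisor $1$.
\end{quote}

\noindent A form of the test that is better suited to hand calculation is given in Lemma 8.

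\heading{3. Preliminaries in algebraic cobordism}

In Sections 3 and 4 all fields have characteristic zero. For a smooth quasi-projective variety $V$, not necessarily connected, $\Omega^*(V)$ denotes the algebraic cobordism ring of Levine and Morel. It is additively generated by the classes $[Y\to V]$ of projective morphisms with $Y$ smooth, and it vanishes in codimension $>\dim V$. For projective $V$ we write $\int_V$ for the push-forward to the point, so that $I(V)=\int_V\Omega^*(V)$. We use the following facts from [LM].

\begin{quote}
(i) The ring $\Omega^*$ of a field is $\LL$, compatibly with field extensions.

(ii) $\Omega^*$ is an oriented cohomology theory. Thus it satisfies the projection formula and transverse base change, and pull-back to the total space of a vector bundle is an isomorphism. It has Chern classes, subject to the Whitney formula and the splitting principle, and $c_1$ of a tensor product of line bundles is given by the universal formal group law. The zero scheme of a transverse section of a bundle represents its top Chern class.

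(iii) $\Omega^*(V)\otimes_\LL\ZZ=CH^*(V)$. There is also a morphism of theories $\Omega^*\to K_0$ that sends $c_1(A)$ to $1-[A^{-1}]$ and induces $\Td$ on $\LL$.

(iv) If $V$ is irreducible, the $\LL$-module $\Omega^*(V)$ is generated by $1$ and by the classes of resolutions of the subvarieties of smaller dimension [LM, Theorem 4.4.7].
\end{quote}

Let $c_\omega$ be the characteristic class in $\Omega^*$ attached to $m_\omega$. The Landweber--Novikov operations are given by
\begin{equation}
s_\omega[Y]=\int_Yc_\omega(-T_Y). \tag{3.1}
\end{equation}
They satisfy the Cartan formula, and a composite of two of them is an integral combination of others. Hence, for any set of homogeneous elements $y$, the elements $s_\omega(y)$ generate an invariant ideal.

\medskip

\textbf{Lemma 2.} \textsl{For every proper scheme $X$, the ideal $I(X)$ is invariant.}

\textbf{Proof.} If $Y$ maps to $X$, then $s_\omega[Y]\in I(Y)\subseteq I(X)$ by (3.1). $\square$

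\medskip

\textbf{Lemma 3.} \textsl{Let $A$ be a line bundle on a smooth quasi-projective $V$ and let $N\geq2$. If $2^j>\dim V$, then $c_1(A^{\otimes N^j})\in N\Omega^*(V)$.}

\textbf{Proof.} Modulo $N$, the $N$-series $[N](z)$ of the formal group law is divisible by $z^2$. Its $j$-fold iterate is therefore divisible by $z^{2^j}$ modulo $N$, and $c_1(A)^{2^j}=0$. $\square$

\medskip

The next lemma gives control of all the subvarieties at once.

\medskip

\textbf{Lemma 4.} \textsl{Let $W$ be a smooth, projective, geometrically connected variety over a field $k_0$. Let $\mathcal F$ be an ample, globally generated vector bundle on $W$, of rank $f<\dim W$. Let $K$ be the function field of the affine space $\Gamma=H^0(W,\mathcal F)$, and let $X\subset W_K$ be the zero scheme of the generic section. Then $X$ is smooth and geometrically connected over $K$, of dimension $\dim W-f$, and}
\[
I(X)=\Bigl\{\int_W\alpha\cdot c_f(\mathcal F)\ \Big|\ \alpha\in\Omega^*(W)\Bigr\}.
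\]

\textbf{Proof.} The universal zero scheme $\mathcal Z\subset W\times\Gamma$ is the total space of the kernel of the surjection $H^0(W,\mathcal F)\otimes\OO_W\to\mathcal F$. So $\mathcal Z$ is smooth, and $\Omega^*(W)\to\Omega^*(\mathcal Z)$ is an isomorphism. The scheme $X$ is the generic fibre of $\mathcal Z\to\Gamma$. It is therefore smooth of the expected dimension. Since $\mathcal F$ is ample and $f<\dim W$, it is nonempty and geometrically connected by Sommese's theorem [La, Theorem 7.1.1].

Let $\rho:\Omega^*(\mathcal Z)\to\Omega^*(X)$ be extension of scalars to $K$ followed by pull-back along $X\subset\mathcal Z_K$. By generic smoothness and transverse base change, $\rho$ sends $[\mathcal Y\to\mathcal Z]$ to the class of the generic fibre of $\mathcal Y$ over $\Gamma$. Given a smooth projective $K$-variety $Y$ with a morphism to $X$, embed it in some $\PP^s\times X$, take the closure in $\PP^s\times\mathcal Z$, and resolve the singularities without changing the smooth locus. The result has generic fibre $Y$. Thus $\rho$ is onto.

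It follows that every class on $X$ is the restriction of a class $\alpha\in\Omega^*(W)$. Its integral is $\int_W\alpha\cdot c_f(\mathcal F)$ by (i) and (ii). $\square$

\bigskip

To use Lemma 4 we must write a given variety, which may be disconnected, as a top Chern class. Let $Y\subset B$ be a closed embedding of smooth projective varieties, of pure codimension $c\geq1$. Suppose that $\mathcal N$ is a vector bundle of rank $c$ on $B$ such that
\begin{equation}
[\mathcal N|_Y]=[N_{Y/B}]\quad\text{in } K_0(Y). \tag{3.2}
\end{equation}
Let $W_0$ be the blow-up of $B\times\PP^1$ along $Y\times\{0\}$. Let $W$ be the blow-up of $W_0$ at a closed point $x$ of $(B\setminus Y)\times\{1\}$. Denote the two exceptional divisors in $W$ by $D$ and $D_x$ respectively. Omitting pull-backs from the notation, set
\[
\mathcal E=\OO_W(D)\oplus\bigl(\mathcal N\otimes\OO_W(-D)\bigr).
\]

\textbf{Lemma 5.} \textsl{One has}
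\[
\Bigl\{\int_W\alpha\cdot c_{c+1}(\mathcal E)\ \Big|\ \alpha\in\Omega^*(W)\Bigr\}
=\Bigl\{\int_Y\gamma|_Y\ \Big|\ \gamma\in\Omega^*(B)\Bigr\}.
\]

\textbf{Proof.} The divisor $D$ is the bundle of lines in $N_{Y/B}\oplus\OO_Y$, and $\OO_W(-D)|_D=\OO_D(1)$. By the projection formula and (3.2), $c_{c+1}(\mathcal E)$ is the push-forward from $D$ of $c_c(N_{Y/B}\otimes\OO_D(1))$. The composite
\[
\OO_D(-1)\to N_{Y/B}\oplus\OO\to N_{Y/B}
\]
vanishes transversally along the section $Y'=\PP(\OO_Y)\subset D$. Hence $c_{c+1}(\mathcal E)=[Y'\to W]$.

The embedding $Y\times\PP^1\subset B\times\PP^1$ lifts to $W$. Its fibre over $0$ is $Y'$, and its fibre over $\infty$ is $Y\subset B\times\{\infty\}$. These two fibres have the same class in $\Omega^*(W)$. Therefore
\[
\int_W\alpha\cdot c_{c+1}(\mathcal E)=\int_Y\gamma|_Y,\qquad\text{where }\gamma=\alpha|_{B\times\{\infty\}}.
\]
Every $\gamma\in\Omega^*(B)$ arises in this way, from its own pull-back to $W$. $\square$

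\heading{4. Proofs of the Theorems}

\textbf{Proof of Theorem 1.} Property (1) is Lemma 2. The degree of a closed point gives (2), and (3) follows from (iv).

Conversely, let $J$ satisfy (1)--(3). We work over $k_0=k(t)$.

\medskip

\textsl{Step 1. The variety $Y$.} Choose an integer $N\geq2$ in $J$. Choose homogeneous generators $y_0,y_1,\dots,y_s$ of $J$, of degrees $d_0=n$ and $d_j<n$ for $j\geq1$, with $y_1=N$. The ring $\LL$ is generated by projective spaces and Milnor hypersurfaces. So, after changing the generators other than $y_1$ by elements of $N\LL$, we may assume that $y_j=[Y_j]$, where $Y_j$ is a nonempty smooth projective variety of pure dimension $d_j$. Put
\[
Y=\coprod_{j=0}^sY_j\times\PP^{n-d_j},\qquad P=\prod_{j=1}^s\PP^{n-d_j}.
\]
Define $\varphi:Y\to P$ by letting its $j$-th coordinate be the projection on the $j$-th piece of $Y$ and a constant map on the other pieces. Write $z_j\in\Omega^1(P)$ for the $j$-th hyperplane class.

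\medskip

\textsl{Step 2. The ambient variety $B$.} By Lemma 3 there is an embedding $Y\subset\PP^q$ such that $c_1(\OO(1))|_Y\in N\Omega^*(Y)$. Its normal bundle $\mathcal V$ is a quotient of $\OO_Y(1)^{q+1}$, hence globally generated. Thus $\mathcal V=g^*\mathcal Q$ for a morphism $g:Y\to G$ to a Grassmannian with universal quotient bundle $\mathcal Q$. Since $[\mathcal V]=(q+1)[\OO_Y(1)]-1-[T_Y]$, we have
\begin{equation}
c_i(\mathcal V)\equiv c_i(-T_Y)\mod N\Omega^*(Y). \tag{4.1}
\end{equation}
Embed $Y$ in $B=\PP^q\times G\times P$ by means of the inclusion, $g$ and $\varphi$. The normal bundle $N_{Y/B}$ is an extension of $\mathcal V$ by $(g,\varphi)^*T_{G\times P}$. So (3.2) holds with $\mathcal N=\mathcal Q\oplus T_{G\times P}$.

Let $\mathfrak a=\{\int_Y\gamma|_Y\mid\gamma\in\Omega^*(B)\}$, an ideal of $\LL$. We claim that
\begin{equation}
\mathfrak a+N\LL=J. \tag{4.2}
\end{equation}
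The ring $CH^*(B)$ is generated by the hyperplane classes and the Chern classes of $\mathcal Q$. By (iii) and descending induction on the codimension, these classes also generate the $\LL$-algebra $\Omega^*(B)$. In view of (4.1), the restriction of any $\gamma$ to $Y_j\times\PP^{n-d_j}$ is then, modulo $N$, a polynomial over $\LL$ in the hyperplane class of $\PP^{n-d_j}$ and the Chern classes of $-T_{Y_j}$. By (3.1), the integral of such a polynomial is an $\LL$-linear combination of the elements $s_\omega(y_j)$. It lies in $J$, because $J$ is invariant. Hence $\mathfrak a\subseteq J$.

For $j\geq1$ the class $z_j^{\,n-d_j}$ vanishes on all pieces of $Y$ except the $j$-th, since $n-d_j\geq1$. Its integral is therefore $y_j$. The class $1$ has integral $y_0+\sum_{j\geq1}y_j[\PP^{n-d_j}]$. So $\mathfrak a$ contains all the $y_j$, and (4.2) follows.

\medskip

\textsl{Step 3. The variety $X$.} The variety $B$ contains an affine space as a dense open set, and $c=\dim B-n\geq1$. The points $(t^{1/N}+a_1,a_2,\dots)$ with $a_i\in k_0$ are Zariski dense in this affine space. We may thus choose a closed point $x$ of degree $N$ in $(B\setminus Y)\times\{1\}$. Form $W_0$, $W$ and $\mathcal E$ as in Lemma 5. Let $H$ be an ample line bundle on $W_0$ and put
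\[
A=H^{\otimes N^j}\otimes\OO_W(-D_x),\qquad \mathcal F=\mathcal E\otimes A,
\]
with $j$ large. For a suitable fixed $m$ the bundle $H^{\otimes m}\otimes\OO_W(-D_x)$ is very ample on $W$. The bundle $\mathcal E$ comes from $W_0$, so $\mathcal E\otimes H^{\otimes(N^j-m)}$ is globally generated. Hence $\mathcal F$ is ample and globally generated. It has rank $c+1$, while $\dim W=n+c+1$.

Let $X$ be the zero scheme of the generic section of $\mathcal F$. By Lemma 4 it is a smooth, projective, geometrically connected $n$-fold over a purely transcendental extension $K$ of $k_0$.

By Lemma 3 and the formal group law, $c_1(A)$ lies in the ideal of $\Omega^*(W)$ generated by $N$ and $[D_x\to W]$. By the splitting principle, $c_{c+1}(\mathcal F)-c_{c+1}(\mathcal E)$ is a multiple of $c_1(A)$. The integral of any multiple of $[D_x\to W]$ lies in $N\LL$, because $D_x$ is a scheme over the field $k_0(x)$ of degree $N$. Consequently
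\[
\int_W\alpha\cdot c_{c+1}(\mathcal F)\equiv\int_W\alpha\cdot c_{c+1}(\mathcal E)\mod N\LL
\]
for all $\alpha\in\Omega^*(W)$. Lemma 4, Lemma 5 and (4.2) now give
\[
I(X)+N\LL=\mathfrak a+N\LL=J .
\]
Finally, $D_x$ is a projective space of dimension $n+c$ over $k_0(x)$, and $\mathcal F|_{D_x}\cong\OO(1)^{c+1}$. So $X\cap(D_x)_K$ is a linear space of dimension $n-1\geq0$ over $K\otimes_{k_0}k_0(x)$. Thus $X$ has a closed point of degree $N$. This shows that $N\in I(X)$, and therefore $I(X)=J$. $\square$

\bigskip

Let $\tau:\LL\to\ZZ[\beta]$ be the surjective ring homomorphism with $\tau(y)=\Td(y)\beta^r$ for $y\in\LL_r$. To a chain $e$ we attach the ideal
\[
\mathfrak e=(e_0,\ e_1\beta,\ \dots,\ e_n\beta^n)\subseteq\ZZ[\beta].
\]

\textbf{Lemma 6.} \textsl{Each of the conditions} (a) \textsl{and} (b) \textsl{of Theorem 2 holds if and only if $e$ is a chain and $\mathfrak e=\tau(J)$ for some invariant ideal $J\subseteq\LL$.}

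\textbf{Proof.} Clearly (b) implies (a). If (a) holds, then $e$ is a chain, and $J=I(X)$ has the required properties by Lemmas 1 and 2.

Suppose that $\mathfrak e=\tau(J)$ with $J$ invariant. Choose $y_r\in J\cap\LL_r$ with $\Td(y_r)=e_r$, for $0\leq r\leq n$. Let $J'\subseteq J$ be the ideal generated by all the $s_\omega(y_r)$. Then $\tau(J')=\mathfrak e$, and $J'$ satisfies (1)--(3) of Theorem 1. That theorem and Lemma 1 give (b). $\square$

\medskip

\textbf{Proof of Theorem 2.} Let $e$ be a chain, and put
\[
\mathfrak J=\{y\in\LL\mid\tau(s_\omega y)\in\mathfrak e\text{ for all }\omega\}.
\]
This is an ideal by the Cartan formula. It is invariant, and it contains every invariant ideal $J$ with $\tau(J)\subseteq\mathfrak e$. By Lemma 6, conditions (a) and (b) are equivalent to $\tau(\mathfrak J)=\mathfrak e$. Since $e_0\in\mathfrak J$, this says that
\begin{equation}
\text{for }1\leq r\leq n,\text{ some }y\in\mathfrak J\cap\LL_r\text{ has }\Td(y)=e_r. \tag{4.3}
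\end{equation}

Chern numbers give a perfect pairing $\langle\ ,\ \rangle$ between the rational symmetric forms of degree $r$ and $\LL_r\otimes\QQ$. By (iii) and the Hirzebruch--Riemann--Roch theorem,
\[
\Td\Bigl(\int_Yc_\omega(T_Y)\Bigr)=\langle T_{r,\omega},[Y]\rangle
\]
for every smooth projective $r$-fold $Y$. For each $d$, the classes $c_\omega(T_Y)$ with $|\omega|=d$ and the classes $c_\omega(-T_Y)$ with $|\omega|=d$ are universal integral combinations of one another. Hence $\mathfrak J\cap\LL_r$ consists of the $y\in\LL_r$ with
\[
\langle T_{r,\omega},y\rangle\in e_{r-|\omega|}\ZZ\qquad\text{for all }|\omega|\leq r .
\]
The Hattori--Stong theorem [Hat, St] states that an element of $\LL_r\otimes\QQ$ on which all the $T_{r,\omega}$ take integer values belongs to $\LL_r$. So $\mathfrak J\cap\LL_r$ is the full dual lattice of $\Lambda_r(e)$. A lattice vector is primitive exactly when it takes the value $1$ on the dual lattice. Thus (4.3) is equivalent to (c). $\square$

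\heading{5. Applications}

For $r\geq1$, let $w_r$ be the positive integer such that, for each prime $p$, $\ord_pw_r$ is the minimum of $\ord_p(l^r-1)$ over the integers $l\geq2$ prime to $p$. We make one exception and put $w_2=12$ in place of $24$. For odd $p$ this minimum is $1+\ord_pr$ if $p-1$ divides $r$, and $0$ otherwise. For $p=2$ it is $1$ if $r$ is odd, and $2+\ord_2r$ if $r$ is even.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\multicolumn{7}{c}{\textbf{Table A.} \textsl{The numbers $w_r$ and $\mu_r$.}}\\ \hline
$r$ & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
$w_r$ & 2 & 12 & 2 & 240 & 2 & 504\\ \hline
$\mu_r$ & 2 & 12 & 24 & 720 & 1440 & 60480\\ \hline
\end{tabular}
\end{center}

The following restriction is absent from (1.1). Its proof is the usual argument with homological Adams operations (cf. [So], [Ha, Section 6]).

\medskip

\textbf{Lemma 7.} \textsl{For a proper scheme $X$ over a field of characteristic zero, $\elw_{r-1}(X)$ divides $w_r\elw_r(X)$. For $r\neq2$ this holds over every field.}

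\textbf{Proof.} By Chow's lemma and [K, Proposition 4 and Corollary 6], it suffices to show that $\elw_{r-1}(Z)$ divides $w_r\chi(\OO_Z)$ for each integral $Z\subseteq\PP^s$ of dimension $r$.

Write $K_0(\PP^s)=\ZZ[z]/(z^{s+1})$ with $z=1-[\OO(-1)]$. Then
\[
\chi(f(z))=\operatorname{Res}_{z=0}\frac{f(z)\,dz}{z^{s+1}(1-z)} .
\]
The Adams operation $\psi^l$ sends $z$ to $1-(1-z)^l=z\theta$, where the polynomial $\theta$ has constant term $l$. Making this substitution in the residue gives
\[
\chi(\xi)=\chi(l\,\theta^{-s-1}\psi^l\xi)\quad\text{in }\ZZ[1/l],\qquad\xi\in K_0(\PP^s).
\]
The operation $\psi^l$ also acts on $K_0$ with supports in $Z$. There $\psi^l[\OO_Z]-l^{s-r}[\OO_Z]$ is a combination of sheaves on $Z$ of dimension $<r$ [GS]. The same is true of $z\cdot\xi$ for every class $\xi$ supported on $Z$. Hence
\[
\chi(\OO_Z)\equiv l^{-r}\chi(\OO_Z)\mod\elw_{r-1}(Z)\,\ZZ[1/l].
\]
This proves the assertion for $r\neq2$. For $r=2$ it follows from (1.1). $\square$

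\bigskip

We next put the criterion in $p$-local form; see [R, Chapter 4 and Appendix 2] for the background. Let $BP=\ZZ_{(p)}[v_1,v_2,\dots]$, with the Hazewinkel generators, and let $\eta:BP\to BP[t_1,t_2,\dots]$ be the right unit. Give $v_i$ and $t_i$ the weight $(p^i-1)/(p-1)$. A homogeneous ideal $J_p\subseteq BP$ is called invariant if $\eta(J_p)\subseteq J_p[t_1,t_2,\dots]$.

Let $\pi:BP\to\ZZ_{(p)}[v]$ send $v_1$ to $v$ and the other $v_i$ to $0$. Let $h$ be $\eta$ followed by $\pi$ on the coefficients. Then
\begin{equation}
h(v_1)=v+pt_1,\qquad\text{and for }p=2,\quad h(v_2)=2u+vt_1^2+v^2t_1, \tag{5.1}
\end{equation}
where $u=t_2-2t_1^3-3vt_1^2-2v^2t_1$ may replace $t_2$ as a polynomial generator. For a chain $e$ put
\[
b_m=\ord_pe_{m(p-1)},\qquad
\mathfrak b=\bigl(p^{b_m}v^m\mid 0\leq m\leq n/(p-1)\bigr)\subseteq\ZZ_{(p)}[v].
\]

\textbf{Lemma 8.} \textsl{A chain $e$ is realizable if and only if the following hold for every prime $p$.}

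\begin{quote}
(A) \textsl{$\ord_pe_r=b_{\lfloor r/(p-1)\rfloor}$ for $0\leq r\leq n$.}

(B) \textsl{For each $m\leq n/(p-1)$ there is a $y\in BP$ of weight $m$ with $\pi(y)=p^{b_m}v^m$ and $h(y)\in\mathfrak b[t_1,t_2,\dots]$.}
\end{quote}

\textbf{Proof.} Invariance of an ideal means that strictly isomorphic formal group laws extend it to the same ideal. Over a $\ZZ_{(p)}$-algebra every law is strictly isomorphic to a $p$-typical one. So the invariant ideals of $\LL_{(p)}$ correspond bijectively to those of $BP$.

The $p$-typical form of the law classified by $\tau$ has logarithm $\sum_i\beta^{p^i-1}z^{p^i}/p^i$. It is classified by $\pi$, with $v=\beta^{p-1}$. Hence, if $J_{(p)}$ corresponds to $J_p$, then $\tau(J)_{(p)}=\pi(J_p)\ZZ_{(p)}[\beta]$.

Suppose that for each $p\mid e_0$ we are given an invariant ideal of $\LL_{(p)}$ containing a power of $p$. The intersection of their preimages in $\LL$ is an invariant ideal with these localizations, and it becomes the unit ideal at all other primes. By Lemma 6, $e$ is therefore realizable exactly when, for every $p$, (A) holds and $\mathfrak b=\pi(J_p)$ for some invariant $J_p$.

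The ideal $h^{-1}(\mathfrak b[t_1,t_2,\dots])$ is invariant, being the kernel of a map of comodules. It is the largest invariant ideal that $\pi$ maps into $\mathfrak b$. Condition (B) says that its image is all of $\mathfrak b$. $\square$

\medskip

\textbf{Corollary 1.} \textsl{The sequence $(d,\dots,d,1)$ of length $n+1$ is realizable if and only if $d\mid w_n$. In particular, the ratios $\elw_{n-1}(X)/\elw_n(X)$ that occur in characteristic zero are exactly the divisors of $w_n$.}

\textbf{Proof.} Necessity is Lemma 7. Conversely, let $d\mid w_n$ and let $p$ be a prime factor of $d$. Then $p-1$ divides $n$, so (A) holds. In weights $m<n/(p-1)$ take $y=p^{b_m}v_1^m$. In weight $m=n/(p-1)$ we have
\[
h(v_1^m)\equiv v^m\mod p^{1+\ord_pm}.
\]
So $y=v_1^m$ will do, unless $p=2$ and $n\geq4$ is even. In that case put $\zeta=vt_1+t_1^2$. By (5.1),
\[
h(v_1^n)=(v^2+4\zeta)^{n/2}\equiv v^n+2nv^{n-2}\zeta\mod 4n,\qquad h(v_2)\equiv v\zeta\mod2 .
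\]
Thus $y=v_1^n+2nv_1^{n-3}v_2$ satisfies $h(y)\equiv v^n$ modulo $4n$. $\square$

\medskip

The elements $y$ just used are the familiar ones that generate the $1$-line of the Adams--Novikov spectral sequence, whose order in degree $2n$ is $w_n$ [R, Section 5.2].

\medskip

\textbf{Example 1.} For $n\geq3$ the sequence $(4,4,4,1,\dots,1)$ satisfies (1.1). By Lemma 7 with $r=3$, it occurs over no field. So the statement proposed in [K, Problem 29] fails for every $n\geq3$. For $n\leq2$ it is true in characteristic zero, by Theorem 2 and Remark 1.

\medskip

\textbf{Example 2.} We have $\mu_n=w_n$ for $n\leq2$. For odd $n\geq3$, $\mu_n$ does not divide $w_n=2$. For even $n\geq4$ it does not divide $w_n$ either, since $n/2>1+\ord_3n$. So the varieties sought in [K, Problem 32] exist for $n\leq2$, and over no field for $n\geq3$.

\medskip

\textbf{Corollary 2.} \textsl{Let $e$ be a chain with $\ord_p(e_0/e_n)\leq p$ for every prime $p$. Then $e$ is realizable if and only if $e_{r-1}\mid w_re_r$ for $1\leq r\leq n$.}

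\textbf{Proof.} Only sufficiency needs proof, and we argue at one prime $p$ at a time. Condition (A) is clear. For (B) take $y=p^{b_m}v_1^m$. By (5.1) we need
\[
b_{m-j}-b_m\leq j+\ord_p\tbinom mj,\qquad1\leq j\leq m .
\]
For $j\geq p$ this follows from $\ord_p(e_0/e_n)\leq p$. For $j<p$ and $p$ odd, the left side is at most $\sum_{i=m-j+1}^m(1+\ord_pi)$, which equals the right side. For $p=2$ and $j=1$, the left side is at most $1$ if $m$ is odd, and at most $2$ if $m$ is even. $\square$

\medskip

This settles, in all dimensions, the case of varieties whose index is cube-free. Without a bound on the index we have

\medskip

\textbf{Corollary 3.} \textsl{For $n\leq5$, a chain $e$ is realizable if and only if}
\[
e_{r-1}\mid w_re_r\quad\text{\textsl{and}}\quad e_0\mid\mu_re_r\qquad\text{\textsl{for }}1\leq r\leq n,
\]
\textsl{and, when $n=5$,}
\begin{equation}
\ord_2(e_1/e_5)\leq4\qquad\text{\textsl{or}}\qquad\ord_2(e_3/e_5)\leq2. \tag{5.2}
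\end{equation}

\textbf{Proof.} The divisibility relations are necessary by Lemma 7 and (1.1), so we assume them. At an odd prime $p$ they give $\ord_p(e_0/e_n)\leq2$, and the proof of Corollary 2 yields (A) and (B).

Let $p=2$. Then (A) is automatic. Write $\varepsilon_i=2^{b_i}$, fix a weight $m\leq n$, and put $\kappa=\varepsilon_m$. For $m\leq2$ the element $y=\kappa v_1^m$ satisfies (B). For $m=3,4,5$ the candidates are exactly the elements
\[
y=\kappa v_1^m+\lambda v_1^{m-3}v_2,\qquad \lambda\in\ZZ_{(2)} .
\]
Expand $h(y)$ in the variables $v,t_1,u$ by (5.1). Condition (B) requires $\varepsilon_i$ to divide the coefficients of the monomials of degree $i$ in $v$. For $i<m$ these are as follows.

\begin{center}
{\small
\begin{tabular}{|c|l|l|l|l|l|}
\multicolumn{6}{c}{\textbf{Table B.} \textsl{The coefficients of $h(y)$.}}\\ \hline
$m$ & $i=0$ & $i=1$ & $i=2$ & $i=3$ & $i=4$\\ \hline
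3 & $8\kappa,\ 2\lambda$ & $12\kappa+\lambda$ & $6\kappa+\lambda$ & & \\ \hline
4 & $16\kappa,\ 4\lambda$ & $32\kappa+2\lambda,\ 2\lambda$ & $24\kappa+3\lambda$ & $8\kappa+\lambda$ & \\ \hline
5 & $32\kappa,\ 8\lambda$ & $80\kappa+4\lambda,\ 8\lambda$ & $80\kappa+8\lambda,\ 2\lambda$ & $40\kappa+5\lambda$ & $10\kappa+\lambda$\\ \hline
\end{tabular}}
\end{center}

For $m=3$ we have $\varepsilon_0\mid8\kappa$ and $\varepsilon_2\mid2\kappa$, and $\lambda=-12\kappa$ is a solution. For $m=4$ we have $\varepsilon_0\mid16\kappa$, and $\lambda=-8\kappa$ is a solution.

For $m=5$ we have $\varepsilon_0\mid32\kappa$ and $\varepsilon_4\mid2\kappa$. If $\varepsilon_1\mid16\kappa$, take $\lambda=-8\kappa$. If $\varepsilon_3\mid4\kappa$, then $\varepsilon_2\mid8\kappa$, and we take $\lambda=-20\kappa$. Conversely, suppose that $\lambda$ is a solution and that $\varepsilon_1$ does not divide $16\kappa$. Then $\varepsilon_1=32\kappa$, so $\lambda\equiv4\kappa$ modulo $8\kappa$. Thus $40\kappa+5\lambda$ is $4\kappa$ times a unit, which forces $\varepsilon_3\mid4\kappa$. $\square$

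\medskip

\textbf{Example 3.} By Corollary 3 the sequences
\[
(32,32,8,4,2,1)\qquad\text{and}\qquad(32,16,8,8,2,1)
\]
are realizable, while their termwise least common multiple $(32,32,8,8,2,1)$ is not. Appending $1$'s does not change the ideals $\mathfrak e$, so the same happens for each $n\geq5$. The solutions of a system of relations $e_i\mid a_{ij}e_j$, with fixed integers $a_{ij}$, are closed under termwise least common multiples. Hence for $n\geq5$ no such system describes the realizable sequences.

\bigskip

The alternative (5.2) is the first of a family of conditions that come from the Steenrod algebra. Let $\mathcal A$ be the algebra generated by the mod $p$ reduced powers $\mathcal P^m$. For $p=2$, let $\mathcal A$ be the whole Steenrod algebra and put $\mathcal P^m=Sq^m$.

\medskip

\textbf{Corollary 4.} \textsl{Let $n=a(p-1)$, and let $M\subseteq\{0,\dots,a\}$ contain $0$ and $a$. For $0\leq r\leq n$ and $m=\lfloor r/(p-1)\rfloor$ put}
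\[
e_r=p^{a-m}\ \text{ \textsl{if} }m\in M,\qquad e_r=p^{a-m+1}\ \text{ \textsl{if} }m\notin M .
\]
\textsl{Then $e$ is realizable if and only if no $\mathcal P^m$ with $m\in M$ lies in the left ideal $\sum_{j\notin M}\mathcal A\,\mathcal P^j$.}

\textbf{Proof.} The sequence is a chain and satisfies (A). Put $I=(p,v_1,v_2,\dots)\subset BP$ and $\mathfrak m=(p,v)\subset\ZZ_{(p)}[v]$. Then
\[
\mathfrak b=\mathfrak m^{a+1}+(p^{a-m}v^m\mid m\in M).
\]
For $m\notin M$, condition (B) holds with $y=p^{a-m+1}v_1^m$. Let $m\in M$.

With $v_0=p$ and $t_0=1$ one has $\eta(v_i)\equiv\sum_{j=0}^iv_jt_{i-j}^{p^j}$ modulo $I^2$ [R, Section 4.3]. So, on the graded rings associated with the powers of $I$ and of $\mathfrak m$, the map $h$ is given by
\[
v_0\mapsto v_0,\qquad v_i\mapsto v_0t_i+vt_{i-1}^p\quad(i\geq1).
\]
This map is injective, as one sees by putting $v=0$. Thus any $y$ as in (B) lies in $I^a$, and the condition on $h(y)$ depends only on its class in $I^a/I^{a+1}$.

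Since $m\leq a$, the substitution $v_0\mapsto1$, $v_i\mapsto\xi_i$ identifies the weight $m$ part of $I^a/I^{a+1}$ with that of the dual algebra $\mathcal A_*=\mathbb F_p[\xi_1,\xi_2,\dots]$. Let $f$ correspond to $y$. Recall from [Mi] that $\mathcal P^j$ is dual to $\xi_1^j$ in the monomial basis and that $\Delta\xi_i=\sum_j\xi_{i-j}^{p^j}\otimes\xi_j$. The class of $h(y)$ then becomes
\[
f(t_1+v,\ t_2+vt_1^p,\ \dots)=\sum_jv^jf_j(t),\qquad f_j=(1\otimes\mathcal P^j)\Delta f .
\]
Here $f_j=0$ exactly when $f$ annihilates $\mathcal A\,\mathcal P^j$. Moreover, $\pi(y)$ is a unit multiple of $p^{a-m}v^m$ exactly when $f(\mathcal P^m)\neq0$. So (B) asks for a linear form on $\mathcal A$ that vanishes on $\sum_{j\notin M}\mathcal A\,\mathcal P^j$ and not on $\mathcal P^m$. $\square$

\medskip

\textbf{Example 4.} For $p=2$, $a=5$ and $M=\{0,2,4,5\}$ the sequence in Corollary 4 is $(32,32,8,8,2,1)$. Its failure to occur, found in Example 3, is the Adem relation
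\[
Sq^5=Sq^2Sq^3+Sq^4Sq^1 .
\]

\heading{References}

\noindent[ELW] H. Esnault, M. Levine and O. Wittenberg, Index of varieties over Henselian fields and Euler characteristics of coherent sheaves, J. Algebraic Geom. 24 (2015), 693--718.

\noindent[GS] H. Gillet and C. Soul\'e, Intersection theory using Adams operations, Invent. Math. 90 (1987), 243--277.

\noindent[Ha] O. Haution, Reduced Steenrod operations and resolution of singularities, arXiv:1006.1480.

\noindent[Hat] A. Hattori, Integral characteristic numbers for weakly almost complex manifolds, Topology 5 (1966), 259--280.

\noindent[K] J. Koll\'ar, Esnault--Levine--Wittenberg indices, arXiv:1312.3923.

\noindent[La] R. Lazarsfeld, Positivity in Algebraic Geometry II, Springer, Berlin, 2004.

\noindent[LM] M. Levine and F. Morel, Algebraic Cobordism, Springer, Berlin, 2007.

\noindent[Me] A. Merkurjev, Steenrod operations and degree formulas, J. Reine Angew. Math. 565 (2003), 13--26.

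\noindent[Mi] J. Milnor, The Steenrod algebra and its dual, Ann. of Math. 67 (1958), 150--171.

\noindent[R] D. C. Ravenel, Complex Cobordism and Stable Homotopy Groups of Spheres, second ed., AMS Chelsea, Providence, 2004.

\noindent[Ro] M. Rost, Norm varieties and algebraic cobordism, Proc. ICM (Beijing, 2002), Vol. II, 77--85.

\noindent[So] C. Soul\'e, Op\'erations en $K$-th\'eorie alg\'ebrique, Canad. J. Math. 37 (1985), 488--550.

\noindent[St] R. E. Stong, Relations among characteristic numbers I, Topology 4 (1965), 267--281.

\noindent[V] A. Vishik, Isotropic and numerical equivalence for Chow groups and Morava $K$-theories, Invent. Math. 237 (2024), 779--808.

\noindent[VY] A. Vishik and N. Yagita, Algebraic cobordisms of a Pfister quadric, J. London Math. Soc. 76 (2007), 586--604.

\noindent[Z] K. Zainoulline, Degree formula for connective $K$-theory, Invent. Math. 179 (2010), 507--522.

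\end{document}
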